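\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{cite,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathscr{S}}

\begin{document}

\title{\textbf{A short proof of the support theorem for regular path-dependent
stochastic Volterra equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multidimensional stochastic Volterra equation whose path-dependent
coefficients are absolutely continuous in the outer time variable. Kalinin showed
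that the support of its solution in H\"older norm is the closure of the set of
solutions to a controlled Volterra equation. We give a short proof, in which a fast
Ornstein--Uhlenbeck process takes the place of the polygonal interpolation error of
the noise. Both inclusions then come down to the same remainder, which is estimated
by two integrations by parts. The proof also admits drifts of affine growth.
\end{abstract}

\noindent{\bf Keywords:} support theorem, stochastic Volterra equation,
path-dependent coefficients, functional It\^o formula, Ornstein--Uhlenbeck process,
H\"older norm.

\section{The support and the controlled Volterra equation}\label{S1}

A path lies in the support of a process if the process has a positive chance of
following it to any prescribed accuracy. For an equation driven by Brownian motion,
a support theorem finds these paths by substituting deterministic controls for the
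noise.

The first such theorem is due to Stroock and Varadhan~\cite{SV}. Mackevi\v{c}ius
obtained Wong--Zakai approximations by integrating by parts against the
approximation error of the noise~\cite{Mac85}, and combined them with Girsanov's
theorem to prove both inclusions~\cite{Mac86}. This method was developed further by
Gy\"ongy and Pr\"ohle~\cite{GP}. An account of it, with a second integration by
parts and an application to stochastic partial differential equations, is given by
Yastrzhembskiy~\cite{Yas}. H\"older norms were treated by Ben Arous, Gradinaru and
Ledoux~\cite{BGL} and by Millet and Sanz-Sol\'e~\cite{MS}. For sufficiently smooth
vector fields, Ledoux, Qian and Zhang~\cite{LQZ} gave a proof by rough paths.

Cont and Kalinin~\cite{CK} carried the polygonal scheme of~\cite{MS} over to
path-dependent coefficients, and Kalinin~\cite{Kal} extended it to Volterra
equations. A recent Wong--Zakai theorem for Volterra equations by Lee, Jang and
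Park~\cite{LJP} concerns coefficients that are functions of the current state. We
know of no proof of the main theorem of~\cite{Kal} besides the original one, and
our purpose is to give a simpler one. We follow the plan of Mackevi\v{c}ius, but
smooth the noise by means of an Ornstein--Uhlenbeck process. This smoothing is
classical; see Friz, Gassiat and Lyons~\cite{FGL} for its convergence as a rough
path. What we add is the observation that, with this choice, one elementary
averaging estimate controls the path dependence, the Volterra memory and the
correction term.

Fix $0\le r<T$ and $d,m\in\mathbb{N}$. We write $|\cdot|$ for the Euclidean norm of
any finite array, $\cC$ for $C([0,T],\R^m)$ with the supremum norm
$\|\cdot\|_\infty$, and $x^s:=x(\cdot\wedge s)$ for a stopped path. Let
$\hat x\in\cC$, and let
\[
b:[r,T]^2\times\cC\to\R^m\quad\text{and}\quad
\sigma:[r,T]^2\times\cC\to\R^{m\times d}
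\]
be product measurable maps whose values at $(t,s,x)$ and $(t,s,x^s)$ agree for
$s\le t$. Let $W$ be a $d$-dimensional Brownian motion on a filtered probability
space $(\Omega,\mathscr F,(\mathscr F_t)_{t\in[0,T]},P)$ with the usual conditions.
The equation under study, for a continuous adapted process $X$, is
\begin{equation}\label{SVE}
X^r=\hat x^r,\qquad
X_t=\hat x(r)+\int_r^t b(t,s,X)\,ds+\int_r^t\sigma(t,s,X)\,dW_s
\quad\text{a.s. for }t\in[r,T].
\end{equation}

For $\alpha\in(0,1]$ let $C_r^\alpha$ be the space of all $x\in\cC$ for which
\[
\|x\|_{\alpha,r}:=\|x^r\|_\infty+\sup_{r\le s<t\le T}\frac{|x(t)-x(s)|}{(t-s)^\alpha}
\]
is finite, and put $C_r^0:=\cC$ and $\|\cdot\|_{0,r}:=\|\cdot\|_\infty$. The controls
are taken from the space $W_r^{1,p}$ of all $h\in C([0,T],\R^d)$ that are absolutely
continuous on $[r,T]$ with $\dot h\in L^p([r,T],\R^d)$. We also set
\[
d_\infty((s,x),(u,y)):=|s-u|^{1/2}+\|x^s-y^u\|_\infty .
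\]
The symbol $\partial_t$ always means the weak derivative in the first time variable.
The horizontal derivative $\partial_s$, the vertical derivatives $\partial_x$,
$\partial_{xx}$ and the class $\mathbb C^{1,2}$ refer to the last two variables and
are explained in Section~\ref{S21}. Our assumptions are the following.

\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*,leftmargin=*]
\item\label{C1} For $t\in(r,T]$, the map $\sigma(t,\cdot,\cdot)$ is of class
$\mathbb C^{1,2}$ on $[r,t)\times\cC$. For $(s,x)\in[r,T)\times\cC$, both
$b(\cdot,s,x)$ and $\sigma(\cdot,s,x)$ are absolutely continuous on $[s,T]$, and so
is $\partial_x\sigma(\cdot,s,x)$ on $(s,T]$.

\item\label{C2} Each of $\sigma$, $\partial_x\sigma$, $\partial_t\sigma$,
$\partial_t\partial_x\sigma$ is bounded. For some $c,\eta\ge0$, all $r\le s<t<T$ and
all $x\in\cC$,
\begin{align*}
|b(s,s,x)|+|\partial_tb(t,s,x)|&\le c(1+\|x\|_\infty),\\
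|\partial_s\sigma(t,s,x)|+|\partial_{xx}\sigma(t,s,x)|&\le c(1+\|x\|_\infty^\eta).
\end{align*}

\item\label{C3} For some $\lambda\ge0$, all $r\le s<u<t<T$, all $x,y\in\cC$ and each
$F\in\{\sigma,\partial_t\sigma,\partial_x\sigma\}$,
\begin{align*}
|b(s,s,x)-b(s,s,y)|+|\partial_tb(t,s,x)-\partial_tb(t,s,y)|&\le\lambda\|x-y\|_\infty,\\
|F(t,s,x)-F(t,u,y)|&\le\lambda\,d_\infty((s,x),(u,y)).
\end{align*}
\end{enumerate}

With $e_1,\dots,e_d$ the standard basis of $\R^d$, the correction term $\rho$ has
the coordinates
\begin{equation}\label{rho}
\rho_k(t,s,x):=\sum_{l=1}^d\partial_x\sigma_{k,l}(t,s,x)\,\sigma(s,s,x)e_l,
\qquad k=1,\dots,m,
\end{equation}
for $s<t$, and it vanishes for $s\ge t$. The equation controlled by $h$ is
\begin{equation}\label{CVE}
x_h^r=\hat x^r,\qquad
x_h(t)=\hat x(r)+\int_r^t(b-\tfrac12\rho)(t,s,x_h)\,ds
+\int_r^t\sigma(t,s,x_h)\,dh(s)
\end{equation}
for $t\in[r,T]$. Both equations are well posed.

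\begin{Lemma}\label{wellposed}
Assume \eqref{C1}--\eqref{C3}.
\begin{enumerate}[(i)]
\item Up to indistinguishability, \eqref{SVE} has exactly one solution $X$. It is
strong, and its paths lie a.s.\ in $C_r^\alpha$ for every $\alpha\in[0,1/2)$.
\item For $h\in W_r^{1,2}$, equation \eqref{CVE} has exactly one solution
$x_h\in\cC$, and $x_h\in C_r^{1/2}$. If $w$ is a continuous adapted process with
paths of class $C^1$ on $[r,T]$, then the process $x_w$, defined path by path, is
adapted.
\end{enumerate}
\end{Lemma}

The support of $P\circ X^{-1}$ in $C_r^\alpha$ is the closed set of all
$x\in C_r^\alpha$ such that $P(\|X-x\|_{\alpha,r}<\varepsilon)>0$ for every
$\varepsilon>0$. No measurability problem arises, because for $\beta\in(\alpha,1/2)$
the paths of $X$ lie a.s.\ in $C_r^\beta$, which is a separable subset of
$C_r^\alpha$.

\begin{Theorem}[{Kalinin~\cite[Theorem 1.2]{Kal}}]\label{support}
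Assume \eqref{C1}--\eqref{C3}. For every $\alpha\in[0,1/2)$ and $p\ge2$,
\[
\operatorname{supp}(P\circ X^{-1})=\overline{\{x_h\mid h\in W_r^{1,p}\}}
\quad\text{in }C_r^\alpha .
\]
\end{Theorem}

\begin{Remark}
In \cite{Kal} the bound on the drift in \eqref{C2} is $c(1+\|x\|_\infty^\kappa)$
with $\kappa<1$, and the other hypotheses are the same as here. The present version
is thus slightly more general. For instance, it covers $b(t,s,x)=K(t-s)x(s)$ with
$K$ of class $C^1$.
\end{Remark}

Section~\ref{S2} rewrites Volterra integrals as semimartingales and states an
approximation theorem that yields both inclusions. Section~\ref{S3} contains two
routine estimates, based on Kolmogorov's criterion and Gronwall's inequality.

The core of the proof is Section~\ref{S4}. It consists of the averaging estimate,
the moment bounds that follow from it, and the identity~\eqref{key}. These take the
place of the estimates along partitions in \cite[Sections 3 and 4]{Kal}, where the
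principal remainder is split into three parts with ten, eight and seven terms.
Section~\ref{S5} concludes. Apart from textbook stochastic calculus we use only the
functional It\^o formula. No result of \cite{Kal} or \cite{CK} is needed, and we do
not reprove their convergence theorems for polygonal approximations.

\section{Preliminaries and an approximation theorem}\label{S2}

Conditions \eqref{C1}--\eqref{C3} are in force from now on. Until the end of
Section~\ref{S4} we fix $h\in W_r^{1,2}$, a probability measure $Q$ equivalent to
$P$, and a $d$-dimensional $(\mathscr F_t)$-Brownian motion $B$ on $[r,T]$ under
$Q$ with $B_r=0$. All moments are taken under $Q$.

Constants $C$ may depend on $r,T,\hat x,b,\sigma,h$ and on the moment and H\"older
exponents in use. They never depend on $Q$, on $B$, on time variables or on the
parameter $n$ introduced below. For a random variable $\xi$ and a number $a\ge0$, we
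write
\[
\xi=O(a)\quad\text{if for every $q\ge2$ there is such a constant with }
\|\xi\|_{L^q}\le Ca .
\]
For a process, $H=O(a)$ means $H_s=O(a)$ uniformly in $s$. By the inequalities of
H\"older and Minkowski, $O(a_1)O(a_2)=O(a_1a_2)$, and $H=O(a)$ implies
$\int_s^t|H_u|\,du=O(a(t-s))$.

If $H$ is progressively measurable, $\gamma\in\{0,1\}$ and $q\ge2$, then the
Cauchy--Schwarz, Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{BDG}
\bigg\|\sup_{v\in[s,t]}\Big|\int_s^vH_u\,d(h+\gamma B)_u\Big|\bigg\|_{L^q}^2
\le C\int_s^t\|H_u\|_{L^q}^2\,du .
\end{equation}

\subsection{The functional It\^o formula}\label{S21}

Let $F(s,x)=F(s,x^s)$ be a real functional of $s\in[r,t)$ and of a c\`adl\`ag path
$x:[0,T]\to\R^m$. Following Dupire~\cite{Dup}, $\partial_sF(s,x)$ is the right
derivative at zero of $\varepsilon\mapsto F(s+\varepsilon,x^s)$. The row vector
$\partial_xF(s,x)$ is the derivative at zero of
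$\R^m\ni z\mapsto F(s,x+z\mathbf 1_{[s,T]})$, and
$\partial_{xx}F:=\partial_x\partial_xF$. A functional on $[r,t)\times\cC$ is of
class $\mathbb C^{1,2}$ if it is the restriction of such an $F$ for which $F$,
$\partial_sF$, $\partial_xF$, $\partial_{xx}F$ exist, are $d_\infty$-continuous and
are bounded on bounded sets. For matrix-valued maps this is understood entrywise.

Let $F$ be of this class and let $Y$ be a continuous process with $Y^r=\hat x^r$.
Suppose that $Y$ is a semimartingale on $[r,T]$ and that $[Y]$ has a continuous
Lebesgue density on $[r,t)$. Then, on $[r,t)$,
\begin{equation}\label{Ito}
dF(s,Y)=\partial_sF(s,Y)\,ds+\partial_xF(s,Y)\,dY_s
+\tfrac12\operatorname{tr}\big(\partial_{xx}F(s,Y)\,d[Y]_s\big).
\end{equation}
This is the formula of Cont and Fourni\'e~\cite[Theorem 4.1]{CF}, applied with
initial time $r$ and with the path on $[0,r)$ frozen at $\hat x$.

\subsection{Volterra integrals as semimartingales}\label{S22}

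We call a map $F$ on $[r,t)\times\cC$ \emph{admissible} if
\[
|F(s,x)|\le C\quad\text{and}\quad|F(s,x)-F(u,y)|\le C\,d_\infty((s,x),(u,y))
\]
for all $s,u\in[r,t)$ and $x,y\in\cC$. Products of admissible maps are admissible.
By \eqref{C2} and \eqref{C3}, the maps $\sigma(t,\cdot,\cdot)$,
$\partial_t\sigma(t,\cdot,\cdot)$ and $\partial_x\sigma(t,\cdot,\cdot)$ are
admissible for $t\in(r,T)$. Here the case $u=s$ follows by comparing both points
with $(v,x)$ and letting $v\downarrow s$. The diagonal $(s,x)\mapsto\sigma(s,s,x)$
is admissible on $[r,T)\times\cC$, since $\sigma$ is Lipschitz in its first variable
and hence, for $s\le u<T$,
\[
|\sigma(s,s,x)-\sigma(u,u,y)|
\le C(u-s)+\lim_{t\downarrow u}|\sigma(t,s,x)-\sigma(t,u,y)| .
\]

Next, let $f\in\{b,\rho,b-\rho/2\}$. Integrating the bounds on $\partial_tb$ and
$\partial_t\partial_x\sigma$ in the first variable, we see that $f(\cdot,s,x)$ has
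supremum and Lipschitz constant at most $C(1+\|x^s\|_\infty)$ on $(s,T]$. Moreover,
$|f(t,s,x)-f(t,s,y)|\le C\|x^s-y^s\|_\infty$ for $s<t<T$ by \eqref{C3} and the
previous paragraph, and for $t=T$ by continuity. Therefore
\[
I_f(x)(t):=\int_r^{r\vee t}f(t,s,x)\,ds
\]
satisfies, for $r\le s\le t\le T$,
\begin{align}
|I_f(x)(t)-I_f(x)(s)|&\le C\int_s^t(1+\|x^u\|_\infty)\,du,\label{I1}\\
\|I_f(x)^t-I_f(y)^t\|_\infty&\le C\int_r^t\|x^u-y^u\|_\infty\,du.\label{I2}
\end{align}
Write $\operatorname{Lip}$ for the Lipschitz constant of a path. By \eqref{I1} and
Gronwall's inequality, for $x,g\in\cC$,
\begin{equation}\label{I3}
x=\hat x^r+I_f(x)+g\quad\Longrightarrow\quad
\|x\|_\infty+\operatorname{Lip}(I_f(x))\le C(1+\|g\|_\infty).
\end{equation}

For the stochastic integral we use the decomposition employed in~\cite{Pro85,Kal}.
Let $Y$ be a continuous adapted process and $V$ a continuous $\R^d$-valued
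semimartingale on $[r,T]$. Put $J(Y,V):=0$ on $[0,r]$ and, for $t\in[r,T]$,
\begin{equation}\label{J}
\begin{split}
J(Y,V)_t&:=\int_r^t\sigma(s,s,Y)\,dV_s+\int_r^tA(Y,V)_u\,du,\\
A(Y,V)_u&:=\int_r^u\partial_t\sigma(u,s,Y)\,dV_s .
\end{split}
\end{equation}
The integrand in $A$ is bounded. It is measurable in $u$, and continuous and adapted
in $s<u$, so it is jointly measurable for the predictable $\sigma$-field. For such
integrands the stochastic Fubini theorem \cite[Theorems IV.63 and IV.64]{Pro}
provides a measurable version of $A$ and allows us to exchange $du$ and $dV_s$. Thus
$J(Y,V)$ is a continuous semimartingale, linear in $V$, with
\[
J(Y,V)_t=\int_r^t\sigma(t,s,Y)\,dV_s\quad\text{a.s. for each }t\in[r,T].
\]
Equations \eqref{SVE} and \eqref{CVE} now read $X=\hat x^r+I_b(X)+J(X,W)$ and
$x_h=\hat x^r+I_{b-\rho/2}(x_h)+J(x_h,h)$.

\subsection{Two approximations with a common remainder}\label{S23}

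For $n\in\mathbb N$ let $Z_t:=\int_r^te^{-n(t-s)}\,dB_s$, the unique solution to
\begin{equation}\label{OU}
dZ_t=-nZ_t\,dt+dB_t,\qquad Z_r=0 .
\end{equation}
Its coordinates $Z_t^{(j)}$ are centred Gaussian with variance at most $1/(2n)$, so
\[
Z=O(n^{-1/2}).
\]
Hence $B-Z=n\int_r^\cdot Z_s\,ds$ is a $C^1$ path close to $B$, while $h+Z$ is close
to $h$ and has the quadratic variation of $B$. Each of them will give one inclusion.

\begin{Theorem}\label{approx}
Let $Y$ and $\overline Y$ be continuous adapted processes that satisfy one of the
following two pairs of equations:
\begin{align*}
\mathrm{(a)}\quad Y&=\hat x^r+I_{b-\rho/2}(Y)+J(Y,h+B-Z),&
\overline Y&=\hat x^r+I_b(\overline Y)+J(\overline Y,h+B);\\
\mathrm{(b)}\quad Y&=\hat x^r+I_b(Y)+J(Y,h+Z),&
\overline Y&=\hat x^r+I_{b-\rho/2}(\overline Y)+J(\overline Y,h).
\end{align*}
Then $\|Y-\overline Y\|_{\alpha,r}=O(n^{-\delta})$ for each fixed $\alpha\in[0,1/2)$
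and $\delta\in(0,1/2-\alpha)$.
\end{Theorem}

If $Y$ is inserted into the equation for $\overline Y$, then the left side minus the
right side equals $-R$ in case~(a) and $R$ in case~(b), where
\begin{equation}\label{R}
R:=J(Y,Z)+\tfrac12I_\rho(Y).
\end{equation}
The main task is therefore to show that $R$ is small.

\section{Interpolation and stability estimates}\label{S3}

\subsection{From fixed times to H\"older norms}

We use Kolmogorov's criterion in the following form \cite[Appendix A]{FV}. Let
$q\ge2$ and $0\le\alpha<\beta-1/q$ with $\beta\le1$. If a continuous process $D$
satisfies $\|D_t-D_s\|_{L^q}\le K|t-s|^\beta$ on $[r,T]$, then its $\alpha$-H\"older
seminorm on $[r,T]$ has $L^q$-norm at most $CK$, where $C$ depends only on
$\alpha,\beta,q$ and $T-r$. The next lemma is a standard consequence, which is used
in the same way in~\cite{FGL}.

\begin{Lemma}\label{interpolation}
Let $D$ be a continuous process that vanishes on $[0,r]$ and satisfies
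$D_t-D_s=O(|t-s|^{1/2})$. Then $\|D\|_{\alpha,r}=O(1)$ for $\alpha\in[0,1/2)$. If
also $D=O(\varepsilon)$ with $\varepsilon>0$, then
$\|D\|_{\alpha,r}=O(\varepsilon^{1-2\beta})$ for every $\beta\in(\alpha,1/2)$.
\end{Lemma}

\begin{proof}
Under both hypotheses,
$D_t-D_s=O(\varepsilon\wedge|t-s|^{1/2})=O(\varepsilon^{1-2\beta}|t-s|^\beta)$. Now
apply Kolmogorov's criterion for all large $q$. The first assertion is the case
$\varepsilon=1$, in which the second hypothesis follows from the first.
\end{proof}

\subsection{Solutions and approximate solutions}

For $q\ge2$ let $\cS^q$ be the Banach space of continuous adapted processes with
finite norm $\|Y\|_{\cS^q}:=E_Q[\|Y\|_\infty^q]^{1/q}$.

\begin{Lemma}\label{stability}
Let $f\in\{b,b-\rho/2\}$, $M\in\{h,h+B\}$ and $\Gamma(Y):=\hat x^r+I_f(Y)+J(Y,M)$.
Among continuous adapted processes, $\Gamma$ has a unique fixed point $\overline Y$.
It is the limit in every $\cS^q$ of the iterates $\Gamma^k(\hat x^r)$, it satisfies
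$\overline Y_t-\overline Y_s=O(|t-s|^{1/2})$ on $[r,T]$, and
\begin{equation}\label{stab}
\|Y-\overline Y\|_{\cS^q}\le C\|Y-\Gamma(Y)\|_{\cS^q}\quad\text{for all }Y\in\cS^q .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\sigma$ and $\partial_t\sigma$ are bounded, \eqref{BDG} gives $A(Y,M)=O(1)$
and then $\|J(Y,M)^t-J(Y,M)^s\|_\infty=O(|t-s|^{1/2})$, uniformly over all
continuous adapted $Y$. So $\Gamma$ maps $\cS^q$ into itself, by \eqref{I1}. By
\eqref{I3}, every fixed point lies in $\cS^q$ and has the stated increments.

For $Y,\widetilde Y\in\cS^q$ put $\varphi(t):=\|Y^t-\widetilde Y^t\|_{\cS^q}^2$. We
apply \eqref{BDG} to the two stochastic integrals in \eqref{J}, whose integrands are
admissible, and use \eqref{I2}. This gives first
$\|A(Y,M)_u-A(\widetilde Y,M)_u\|_{L^q}^2\le C\int_r^u\varphi(s)\,ds$ and then
\[
\|\Gamma(Y)^t-\Gamma(\widetilde Y)^t\|_{\cS^q}^2\le C\int_r^t\varphi(s)\,ds .
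\]
By iteration, the squared Lipschitz constant of $\Gamma^k$ is at most $(CT)^k/k!$,
so Banach's fixed point theorem applies. Taking $\widetilde Y=\overline Y$, we get
$\varphi(t)\le2\|Y-\Gamma(Y)\|_{\cS^q}^2+2C\int_r^t\varphi(s)\,ds$, and Gronwall's
inequality yields \eqref{stab}.
\end{proof}

\section{Estimates for the remainder}\label{S4}

In this section $Y$ is as in Theorem~\ref{approx}. Put $\gamma:=0$ and
$f:=b-\rho/2$ in case~(a), and $\gamma:=1$ and $f:=b$ in case~(b). By \eqref{OU},
both cases take the form
\begin{equation}\label{Y}
Y=\hat x^r+I_f(Y)+J(Y,V),\qquad dV_s=d(h+\gamma B)_s+(1-2\gamma)\,nZ_s\,ds .
\end{equation}

\subsection{Averaging and moment bounds}

For $j,l\in\{1,\dots,d\}$ consider the processes
\[
U^{(j)}:=n^{1/2}Z^{(j)}\quad\text{and}\quad
U^{(j,l)}:=nZ^{(j)}Z^{(l)}-\tfrac12\mathbf 1_{\{j=l\}} .
\]
They are $O(1)$ and oscillate on the time scale $1/n$, on which $Y$ hardly moves. We
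exploit this by the corrector argument of averaging theory (see, for example,
\cite{PS}). It is explicit here, because these processes are given by eigenfunctions
of the generator of $Z$. The functional in the following lemma need not be
differentiable.

\begin{Lemma}\label{averaging}
Let $U$ be one of the processes $U^{(j)}$, $U^{(j,l)}$, let $r\le s<t\le T$, and let
$F$ be a real admissible map on $[r,t)\times\cC$. Then
\[
\int_s^tF(u,Y)\,U_u\,du=O\big(n^{-1/2}(t-s)^{1/2}\big).
\]
\end{Lemma}

\begin{proof}
We start with a crude bound on the increments of $Y$. From $nZ=O(n^{1/2})$,
\eqref{BDG} and the boundedness of $\sigma$ and $\partial_t\sigma$, we get
$A(Y,V)=O(n^{1/2})$ and
\[
\|J(Y,V)^u-J(Y,V)^v\|_\infty=O\big(|u-v|^{1/2}+n^{1/2}|u-v|\big).
\]
In particular $\|J(Y,V)\|_\infty=O(n^{1/2})$, so
$\operatorname{Lip}(I_f(Y))=O(n^{1/2})$ by \eqref{I3}. Hence
$\|Y^u-Y^v\|_\infty=O(n^{-1/2})$ for all $u,v\in[r,T]$ with $|u-v|\le1/n$.

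The bounded adapted process $G_u:=F(u,Y)$ has uniformly continuous paths on $[r,t)$.
Extend it to $t$ by continuity and put $G_u:=G_r$ for $u<r$. By admissibility and
the crude bound, $G_u-G_v=O(n^{-1/2})$ for $|u-v|\le1/n$. The moving average
$K_u:=n\int_{u-1/n}^uG_v\,dv$ is therefore a bounded adapted process with $C^1$
paths such that
\begin{equation}\label{K}
G_u-K_u=O(n^{-1/2})\quad\text{and}\quad\dot K_u=n(G_u-G_{u-1/n})=O(n^{1/2}).
\end{equation}

By \eqref{OU} and It\^o's product rule,
\[
dU_u=-\nu nU_u\,du+n^{1/2}N_u\cdot dB_u ,
\]
where $\nu=1$ and $N=e_j$ for $U^{(j)}$, while $\nu=2$ and
$N=U^{(j)}e_l+U^{(l)}e_j$ for $U^{(j,l)}$. In both cases $N=O(1)$.

If $t-s\le1/n$, the assertion follows from $GU=O(1)$. If $t-s>1/n$, we integrate by
parts:
\begin{align*}
\nu n\int_s^tK_uU_u\,du
&=K_sU_s-K_tU_t+\int_s^t\dot K_uU_u\,du+n^{1/2}\int_s^tK_uN_u\cdot dB_u\\
&=O(1)+O\big(n^{1/2}(t-s)\big)+O\big(n^{1/2}(t-s)^{1/2}\big).
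\end{align*}
The right side is $O(n^{1/2}(t-s)^{1/2})$. Divide by $\nu n$ and add
$\int_s^t(G_u-K_u)U_u\,du$, which is $O(n^{-1/2}(t-s))$ by \eqref{K}.
\end{proof}

The linear case $U=U^{(j)}$ improves the crude bound to bounds that are uniform
in~$n$.

\begin{Lemma}\label{moments}
We have $\|Y\|_\infty=O(1)$ and $|Y_t-Y_s|+|R_t-R_s|=O(|t-s|^{1/2})$ on $[r,T]$.
Moreover, $dY_s=a_s\,ds+\sigma(s,s,Y)\,dV_s$ on $[r,T]$ for a process $a=O(1)$.
\end{Lemma}

\begin{proof}
Let $S\in\{V,Z\}$. Since $nZ^{(j)}=n^{1/2}U^{(j)}$, Lemma~\ref{averaging} and
\eqref{BDG} show that
\[
\int_s^tF(u,Y)\,dS_u=O\big((t-s)^{1/2}\big)
\]
for every admissible $F:[r,t)\times\cC\to\R^{m\times d}$. The choice
$F=\partial_t\sigma(t,\cdot,\cdot)$ and $s=r$ gives $A(Y,S)_t=O(1)$ for $t<T$. The
choice $F(u,x)=\sigma(u,u,x)$ in \eqref{J} then gives
\[
J(Y,S)_t-J(Y,S)_s=O(|t-s|^{1/2}).
\]
So $\|J(Y,V)\|_\infty=O(1)$ by Lemma~\ref{interpolation}. By \eqref{I3} and
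\eqref{I1}, each of $\|Y\|_\infty$, $\operatorname{Lip}(I_f(Y))$ and
$\operatorname{Lip}(I_\rho(Y))$ is $O(1)$. All assertions now follow from
\eqref{Y}, \eqref{R} and \eqref{J}, with $a$ the sum of $A(Y,V)$ and the time
derivative of $I_f(Y)$.
\end{proof}

\subsection{The remainder at a fixed time}

The quadratic case $U=U^{(j,l)}$ identifies the correction term.

\begin{Proposition}\label{remainder}
We have $R_t=O(n^{-1/2})$, uniformly in $t\in[r,T]$.
\end{Proposition}

\begin{proof}
By continuity of $R$ and Fatou's lemma, we may assume that $t\in(r,T)$. Fix
$k\in\{1,\dots,m\}$ and $l\in\{1,\dots,d\}$. For $s\in[r,t)$ set
\[
H_s:=\sigma_{k,l}(t,s,Y)\quad\text{and}\quad
G_s:=\partial_x\sigma_{k,l}(t,s,Y)\,\sigma(s,s,Y)\in\R^{1\times d}.
\]
Both are admissible maps evaluated along $Y$. The functional It\^o formula
\eqref{Ito} gives $dH_s=\tilde a_s\,ds+G_s\,dV_s$, where
\[
\tilde a_s:=\partial_s\sigma_{k,l}(t,s,Y)+\partial_x\sigma_{k,l}(t,s,Y)\,a_s
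+\frac\gamma2\operatorname{tr}\big(\partial_{xx}\sigma_{k,l}(t,s,Y)\,
(\sigma\sigma^\top)(s,s,Y)\big).
\]
By \eqref{C2} and Lemma~\ref{moments}, $\tilde a=O(1)$.

In the product rule $d(HZ^{(l)})=H\,dZ^{(l)}+Z^{(l)}dH+d[H,Z^{(l)}]$, the bracket
equals $\gamma G_se_l\,ds$. By \eqref{Y}, the term $Z^{(l)}dH$ contains
\[
(1-2\gamma)\,nZ_s^{(l)}G_sZ_s\,ds
=(1-2\gamma)\Big(\tfrac12G_se_l+\sum_{j=1}^dG_se_j\,U_s^{(j,l)}\Big)ds .
\]
The total coefficient of $G_se_l\,ds$ is $\gamma+(1-2\gamma)/2=1/2$, for either
value of $\gamma$. Therefore
\begin{equation}\label{key}
\begin{split}
H_s\,dZ_s^{(l)}+\tfrac12G_se_l\,ds
&=d(HZ^{(l)})_s-Z_s^{(l)}\tilde a_s\,ds-Z_s^{(l)}G_s\,d(h+\gamma B)_s\\
&\quad-(1-2\gamma)\sum_{j=1}^dG_se_j\,U_s^{(j,l)}\,ds .
\end{split}
\end{equation}
Integrate over $[r,u]$ and let $u\uparrow t$. The first three terms on the right
contribute $O(n^{-1/2})$, because $Z=O(n^{-1/2})$, $\tilde a=O(1)$, and $H$ and $G$
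are bounded; for the third term we use \eqref{BDG}. The last term contributes
$O(n^{-1/2})$ by Lemma~\ref{averaging}. By \eqref{rho} and \eqref{R}, the integrals
of the left side, summed over $l$, give the $k$-th coordinate of $R_t$.
\end{proof}

\section{Proofs of well-posedness, approximation and the support theorem}\label{S5}

\subsection{Proof of Lemma~\ref{wellposed}}

\begin{proof}
We use Lemma~\ref{stability} with $Q=P$ and $B=W-W_r$.

(i) Take $f=b$, $h=0$ and $M=B$ to obtain existence and uniqueness. The iterates are
adapted to the augmented filtration of $B$, so the solution is strong.
Lemma~\ref{interpolation}, applied to $X-\hat x^r$, gives the H\"older continuity.

(ii) Take $f=b-\rho/2$ and $M=h$. The iterates are deterministic, so they converge
uniformly to the unique solution $x_h$, and the bound on the increments says that
$x_h\in C_r^{1/2}$. If $h$ is replaced by the paths of $w$, then each iterate is a
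continuous adapted process. Hence the pathwise limit $x_w$ is adapted.
\end{proof}

\subsection{Proofs of Theorems~\ref{approx} and~\ref{support}}

\begin{proof}[Proof of Theorem~\ref{approx}]
Lemma~\ref{moments} and Proposition~\ref{remainder} allow us to apply
Lemma~\ref{interpolation} to $R$, with $\alpha=0$ and $\varepsilon=n^{-1/2}$. Thus
$\|R\|_\infty=O(n^{-\theta})$ for each $\theta\in(0,1/2)$.

Let $\Gamma$ be the map from Lemma~\ref{stability} that defines the equation for
$\overline Y$. Then $Y-\Gamma(Y)=\pm R$, and $Y$ lies in every $\cS^q$ by
Lemma~\ref{moments}. So \eqref{stab} gives $\|Y-\overline Y\|_\infty=O(n^{-\theta})$.

By the same two lemmas, the increments of $Y-\overline Y$ are $O(|t-s|^{1/2})$. A
second application of Lemma~\ref{interpolation} yields
$\|Y-\overline Y\|_{\alpha,r}=O(n^{-\theta(1-2\beta)})$ for $\beta\in(\alpha,1/2)$.
It remains to choose $\theta$ close to $1/2$ and $\beta$ close to $\alpha$.
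\end{proof}

\begin{proof}[Proof of Theorem~\ref{support}]
\emph{The support is contained in the closure.} Take $Q=P$, $B=W-W_r$ and $h=0$. The
adapted process $w_n(t):=n\int_r^{r\vee t}Z_s\,ds$ equals $B-Z$ on $[r,T]$. Its
paths are of class $C^1$ there, so they lie in $W_r^{1,p}$. By
Lemma~\ref{wellposed}, case~(a) of Theorem~\ref{approx} applies to $Y=x_{w_n}$ and
$\overline Y=X$. Hence $\|x_{w_n}-X\|_{\alpha,r}\to0$ in probability.

Let $x$ belong to the support and let $\varepsilon>0$. For large $n$,
\[
P(\|x_{w_n}-X\|_{\alpha,r}\ge\varepsilon)<P(\|X-x\|_{\alpha,r}<\varepsilon).
\]
So $\|x_{w_n(\omega)}-x\|_{\alpha,r}<2\varepsilon$ for some $\omega\in\Omega$, and
$x$ lies in the closure.

\smallskip
\emph{The closure is contained in the support.} Let
$h\in W_r^{1,p}\subset W_r^{1,2}$ and $n\in\mathbb N$. We use the familiar device of
pulling $W$ towards $h$ by a linear drift. On $[r,T]$ define
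\[
Z_t:=W_t-W_r-h(t)+h(r),\qquad\psi_t:=\dot h(t)-nZ_t,\qquad
B_t:=W_t-W_r-\int_r^t\psi_s\,ds .
\]
Then $B_t=Z_t+n\int_r^tZ_s\,ds$, so $Z$ solves \eqref{OU}. For some number
$c_{h,n}$,
\[
\frac12\int_s^t|\psi_u|^2\,du\le c_{h,n}+n^2(t-s)\sup_{u\in[r,T]}|W_u-W_r|^2 .
\]
Since the maximum of a Brownian motion has Gaussian tails, the exponential of the
left side is $P$-integrable once $t-s$ is small enough. Novikov's condition thus
holds on each of finitely many consecutive intervals covering $[r,T]$. This implies
\cite[Corollary 3.5.14]{KS} that
\[
\frac{dQ_n}{dP}:=\exp\Big(\int_r^T\psi_s\cdot dW_s-\frac12\int_r^T|\psi_s|^2\,ds\Big)
\]
defines a probability measure $Q_n$ equivalent to $P$. By Girsanov's theorem, $B$ is
an $(\mathscr F_t)$-Brownian motion under $Q_n$.

An equivalent change of measure leaves stochastic integrals unchanged, and
$dW=dh+dZ$. Hence, with $Q=Q_n$, case~(b) of Theorem~\ref{approx} applies to $Y=X$
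and $\overline Y=x_h$. Its constants do not depend on $Q$ or $B$, so for every
$\varepsilon>0$,
\[
\lim_{n\to\infty}Q_n(\|X-x_h\|_{\alpha,r}<\varepsilon)=1 .
\]
As each $Q_n$ is equivalent to $P$, this event has positive probability under $P$.
Thus $x_h$ lies in the support. The support is closed, so the proof is complete.
\end{proof}

\end{document}
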